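# Morse inequalities for Hodge–Witt numbers, and a counterexample to the abstract Hodge polygon conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang proved that the Hodge polygon of the generic fibre of a smooth proper $p$-adic formal scheme lies on or above the Hodge–Witt polygon of the special fibre. We strengthen this theorem, and its equal-characteristic analogue, to a system of Morse inequalities. Yang also conjectured that the generic Hodge polygon lies on or below the Hodge polygon of crystalline Frobenius. We disprove this for every $p$, both for threefolds and over an unramified base. We replace it by a sharp inequality valid without hypotheses.

## 1. Introduction

Let $C/\mathbb Q_p$ be complete and algebraically closed, with residue field $k$, and put $W=W(k)$. We consider two kinds of specialization, of pure relative dimension $d$.

* **(M)** $X_\eta$ and $X_s$ are the generic and special fibres of a smooth proper formal scheme $\mathfrak X/\mathcal O_C$.
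* **(E)** $X_\eta$ and $X_s$ are geometric fibres of a smooth proper morphism $X\to S$ of $\mathbb F_p$-schemes, and $\eta$ specializes to $s$.

In characteristic $p$, let $h_W^{i,j}$ and $T^{i,j}$ be the Hodge–Witt and domino numbers [E2]. In characteristic $0$, let $h_W^{i,j}$ mean the Hodge number $h^{i,j}$. For $a\ge1$ put
$$s^n_a(Y)=\sum_{i<a}(a-i)\,h_W^{i,n-i}(Y),\qquad \delta^{i,j}=s^{i+j}_{i+1}(X_s)-s^{i+j}_{i+1}(X_\eta).$$
Taking second differences gives
$$\Delta(x,y):=\sum\bigl(h_W^{i,j}(X_s)-h_W^{i,j}(X_\eta)\bigr)x^iy^j=(1-x/y)^2\sum\delta^{i,j}x^iy^j.$$

In case (M), let $\mathrm{Hdg}_n$ be the degree-$n$ Hodge polygon of $X_\eta$. The *abstract Hodge polygon* $\mathrm{Hdg}^{\rm abs}_n$ is given by the elementary divisors of Frobenius on $H^n_{\rm cris}(X_s/W)/\mathrm{tors}$. The two polygons have the same endpoints. Put
$$g^n=\max_t\bigl(\mathrm{Hdg}_n(t)-\mathrm{Hdg}^{\rm abs}_n(t)\bigr)\ \ge0 .$$

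### Previous results

The best comparisons I know are those of Yang [Y], which extend results of Crew [Cr] and Ekedahl [E2] on surfaces.

1. In cases (M) and (E), $\delta^{i,j}\ge0$. This is the numerical form of the polygon inequalities in [Y, Theorems 1.1 and 1.2].
2. If $H^n_{\rm cris}$ and $H^{n+1}_{\rm cris}$ are torsion-free, then $g^n=0$ [Y, Theorem 1.3].

Conjecture 3.11 of [Y] asserts that $g^n=0$ always. Yang observes that the analogue for arbitrary Frobenius modules fails [Y, Remark 3.13], and leaves the geometric question open.

### New results

**Theorem A.** *In cases (M) and (E),*
$$\Delta(x,y)=(x-y)^2(1+y)\,Q(x,y),\qquad Q=\sum_{i=0}^{d-2}\sum_{j=0}^{d-3}q^{i,j}x^iy^j,$$
*where the $q^{i,j}$ are integers satisfying*
$$0\le q^{i,j}\le\min\bigl(T^{i,j+2}(X_s),\,T^{i,j+3}(X_s)\bigr).$$
*In case (E), each function $m^n_a=s^n_a-s^{n-1}_a+s_a^{n-2}-\cdots$ is upper semicontinuous on $S$.*

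Since $\delta^{i,j}=q^{i,j-2}+q^{i,j-3}$, Yang's inequality $\delta^{i,j}\ge0$ improves to
$$\delta^{i,j}\ \ge\ \delta^{i,j-1}-\delta^{i,j-2}+\delta^{i,j-3}-\cdots\ \ge\ 0 .$$
Divisibility by $1+y$ is Crew's formula. Positivity of the quotient is a new constraint in every dimension $d\ge5$. For instance, it excludes $(\delta^{0,2},\dots,\delta^{0,5})=(1,0,0,1)$.

The theorem also gives $\delta^{i,j}\le T^{i,j-1}(X_s)+T^{i,j+1}(X_s)$. So *if $X_s$ has no dominoes in total degrees $n\pm1$, every lift has $h^{i,n-i}(X_\eta)=h_W^{i,n-i}(X_s)$.* In §8 we show, for odd $p$ in case (M), that Theorem A gives all the dimension-independent linear inequalities among the $\delta^{i,j}$ with $i$ fixed.

In case (M), put
$$\tau^n=\operatorname{length}H^n_{\rm cris}(X_s/W)_{\rm tors}-\operatorname{length}H^n_{\text{ét}}(X_\eta,\mathbb Z_p)_{\rm tors}.$$
This is nonnegative by [BMS, Theorem 1.1].

**Theorem B.** *In case (M), $g^n\le\tau^n+\tau^{n+1}$. More generally, for all $u\le v$,*
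$$\sum_{n=u}^{v}g^n\le\sum_{n=u}^{v+1}\tau^n .$$

This contains [Y, Theorem 1.3]. It also gives $g^n=0$ in the presence of torsion, provided crystalline and étale torsion have equal lengths in degrees $n$ and $n+1$.

**Theorem C.** *Conjecture 3.11 of [Y] is false for every prime $p$.*

*(a) For each $r\ge1$ there is a smooth projective threefold $X$ over a finite extension of $W$ whose degree-two Hodge numbers are*
$$(0,4r,0)\ \text{ on the generic fibre},\qquad (r,2r,r)\ \text{ for crystalline Frobenius}.$$
*Its groups $H^2_{\rm cris}$ and $H^5_{\rm cris}$ are torsion-free, and $g^2=g^4=\tau^3=\tau^4=r$.*

*(b) There is a smooth projective scheme over $W$ itself, of relative dimension $2p+1$, with $g^{2p}>0$.*

By (a), neither torsion-freeness hypothesis in [Y, Theorem 1.3] can be dropped. Theorem B is an equality for $X$ in degrees $2$ and $4$. It is also an equality for $X\times\mathbb P^1$ in degree $4$, where $g^4=2r$ and $\tau^4=\tau^5=r$.

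The degree and dimension in (a) are minimal. In degrees at most $1$, both polygons are determined by their endpoints. For $d\le2$ we have $\Delta=0$, and the Hodge–Witt polygon lies on or below $\mathrm{Hdg}^{\rm abs}$ by [E2, IV, Theorem 3.5].

**Notation.** Put $A=A_{\rm inf}$, with Frobenius $\varphi$. Let $\xi$ be the cyclotomic generator of $\ker(A\to\mathcal O_C)$, and put $\xi_j=\varphi^{-j}(\xi)$. The map $\rho:A\to W$ sends every $\xi_j$ to $p$. We write $\ell$ for length.

## 2. A determinant lemma

For a bounded complex $K$ with finite-length cohomology over a discrete valuation ring, put
$$\chi_n(K)=\sum_{m\le n}(-1)^{n-m}\ell\,H^m(K).$$
Yang measures individual lengths by minors. We measure $\chi_n$ by the multipliers of Buchsbaum and Eisenbud [BE].

**Lemma 1.** *To a bounded acyclic complex $K$ of finite free modules with ordered bases, over any ring, one can attach elements $z_n\in\bigwedge^{t_n}K^n$ with the following properties.*

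1. *They commute with base change. For $n\gg0$, $t_n=0$ and $z_n$ is a unit.*
2. *Suppose $K=K_V\otimes\operatorname{Frac}V$ for a based complex $K_V$ over a discrete valuation ring $V$. Then the least valuation $v(z_n)$ of a coordinate of $z_n$ equals $\chi_n(K_V)$.*

*Proof.* Put $Z^n=\ker d^n$. The sequences $0\to Z^n\to K^n\to Z^{n+1}\to0$ split, so $Z^n$ is projective of constant rank $t_n$. Define generators $z_n$ of $\det Z^n$ inductively. Take $z_n=1$ for $n\ll0$, and require $z_n\otimes z_{n+1}$ to be the basis vector of
$$\det K^n\cong\det Z^n\otimes\det Z^{n+1}.$$
This gives (1).

In (2), the cycles $Z_V^n$ form a direct summand of $K_V^n$. So $v(z_n)$ is the valuation of $z_n$ relative to $\det Z^n_V$. The basis vector of $\det K_V^n$ generates $\det Z_V^n\otimes\det(dK_V^n)$, and $dK_V^n$ has colength $\ell H^{n+1}(K_V)$ in $Z_V^{n+1}$. Hence $v(z_n)+v(z_{n+1})=\ell H^{n+1}(K_V)$, and (2) follows by induction. ∎

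## 3. Proof of Theorem A

For $Y$ smooth and proper over a perfect field, and $a,r\ge1$, put
$$P^a_r(Y)=R\Gamma(Y,W\Omega^\bullet/\mathcal N^{\ge a}_r).$$
Here $\mathcal N_r^{\ge a}$ is $p^{r(a-i-1)}V^rW\Omega^i$ in degrees $i<a$, and $W\Omega^i$ otherwise. We use the following results of Yang.

* **(Y1)** $\ell H^n(P_r^a(Y))=r\,s^n_a(Y)+O(1)$ as $r\to\infty$. The same holds for direct summands of $R\Gamma(Y,W\Omega^\bullet)$ [Y, Proposition 2.7, Corollary 2.11].
* **(Y2)** There are triangles $\sigma^r_*P^a_{r'}\to P^a_{r+r'}\to P^a_r$. For a smooth proper family over a perfect ring $B$, the complexes $P_r^a$ of the fibres are the base changes of one perfect $W(B)$-complex, which is acyclic after inverting $p$ [Y, Lemmas 2.3, 2.4].
* **(Y3)** In case (M) there is a perfect $A$-complex $P$, acyclic over $R=A[1/(\xi_0\cdots\xi_{r-1})]$, with
$$P\otimes^L W\simeq P^a_r(X_s),\qquad \ell H^n(P\otimes^LV_j)=s^n_a(X_\eta)\quad(0\le j<r).$$
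Here $V_j$ is the $\xi_j$-adic completion of $A[1/p]$ [Y, Proposition 3.4, Lemma 3.5, Proposition 3.8].

We first prove
$$m^n_a(X_s)\ge m^n_a(X_\eta).\tag{1}$$

*Case (M).* The ring $V_j$ is a discrete valuation ring with uniformizer $\xi_j$, in which the other $\xi_l$ are units. Since $A/\xi_j\cong\mathcal O_C$ injects into the residue field of $V_j$, we have $A\cap\xi_jV_j=\xi_jA$. Cancelling denominators one at a time shows that an element of $R$ lying in every $V_j$, $0\le j<r$, belongs to $A$.

Represent $P$ by a based finite free complex and apply Lemma 1 over $R$. Put $m=m_a^n(X_\eta)$. By (Y3), each coordinate $c$ of $z_n$ lies in $\xi_j^mV_j$ for $0\le j<r$. Hence $c\in(\xi_0\cdots\xi_{r-1})^mA$; this is valid for negative $m$ too. Applying $\rho:R\to W[1/p]$ gives $v_p(\rho(c))\ge rm$. By Lemma 1,
$$\chi_n(P^a_r(X_s))\ge r\,m_a^n(X_\eta).$$
Divide by $r$ and use (Y1) to obtain (1).

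*Case (E).* Semicontinuity is local and unchanged by perfection. So assume that $S=\operatorname{Spec}B$ is perfect and that the complex in (Y2) is finite free. The coordinates of $z_n$ lie in $p^{-N}W(B)$ for some $N$. For $c\in W(B)$, the condition $v_p(c(s))\ge e$ is the vanishing of the first $e$ Witt coordinates at $s$, so it is closed. By Lemma 1, the function $f_r(s)=\chi_n(P^a_r(X_s))$ is upper semicontinuous.

For a triangle $K'\to K\to K''$, the long exact sequence gives
$$\chi_n(K)=\chi_n(K')+\chi_n(K'')-\ell\operatorname{im}\bigl(H^n(K'')\to H^{n+1}(K')\bigr).$$
Thus $f_{r+r'}\le f_r+f_{r'}$. By (Y1),
$$m_a^n=\lim_r f_r/r=\inf_r f_r/r.$$
An infimum of upper semicontinuous functions is upper semicontinuous. This proves the last assertion of the theorem, and (1).

*Conclusion.* For $i\ge0$ and $j\in\mathbb Z$, put
$$q^{i,j}=m^{i+j+2}_{i+1}(X_s)-m^{i+j+2}_{i+1}(X_\eta)\ \ge0.$$
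Then $\delta^{i,j}=q^{i,j-2}+q^{i,j-3}$, which gives the factorization of $\Delta$.

Let $\nu_a^n=\sum_\lambda\max(a-\lambda,0)$, summed over the degree-$n$ Newton slopes of $X_s$ with multiplicity. By [Y, Lemma 1.7],
$$s^n_a(X_s)=\nu^n_a+T^{a-1,n-a+1}(X_s).$$
We also have $s_a^n(X_\eta)\ge\nu^n_a$. In case (M) this is the Newton-above-Hodge inequality. In case (E) it follows from the same formula for $X_\eta$, because Newton polygons rise under specialization.

Hence $\delta^{i,j}\le T^{i,j}(X_s)$, which gives the upper bound on $q^{i,j}$. Finally, the duality $T^{i,j}=T^{d-i-2,d-j+2}$ [E1, part I, IV, Corollary 3.5.1] shows that $T^{i,j}=0$ unless $0\le i\le d-2$ and $2\le j\le d$. This gives the stated support of $Q$. ∎

## 4. Proof of Theorem B

Let $K$ be a bounded finite free $A$-complex representing the prismatic cohomology of $\mathfrak X$. We use these facts from [BMS, Theorem 1.8, Lemma 4.6] and [BS].

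* Each $H^n(K)[1/p]$ is finite free over $A[1/p]$.
* Frobenius $\varphi^*K\to K$ is a quasi-isomorphism after inverting $\xi$.
* $K_W=K\otimes_AW$ computes crystalline cohomology with its Frobenius, up to a Frobenius twist.
* $K\otimes W(C^\flat)\simeq R\Gamma_{\text{ét}}(X_\eta,\mathbb Z_p)\otimes W(C^\flat)$.
* Restriction is an equivalence from finite free $A$-modules to vector bundles on the punctured spectrum $U=\operatorname{Spec}A[1/p]\cup\{(p)\}$.

**Step 1: free models.** On $U$, consider the following sheaves in degree $n$: the cycles, the boundaries, the saturation of the boundaries, and cohomology modulo torsion. All four are vector bundles. Over $A[1/p]$ this holds because the cohomology is free. Near $(p)$ it holds because $A_{(p)}$ is a discrete valuation ring.

Let $Z^n,B^n,\bar B^n,M^n$ be the corresponding finite free $A$-modules. The complexes
$$0\to Z^n\xrightarrow{\iota}K^n\xrightarrow{\alpha}B^{n+1}\to0,\qquad 0\to\bar B^n\xrightarrow{\gamma}Z^n\xrightarrow{\pi}M^n\to0$$
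are exact on $U$.

Apply Lemma 1 to either complex over $A[1/p]$. For $N\gg0$, the element $z_N$ lies in $A[1/p]^\times=p^{\mathbb Z}A^\times$. It has valuation zero at $(p)$, so $z_N\in A^\times$. After base change to $W$, the alternating sum of the cohomology lengths is therefore zero. The maps $\iota_W$ and $\gamma_W$ are injective, so
$$\mu^n:=\ell(\operatorname{coker}\iota_W)_{\rm tors}=\ell\operatorname{coker}\alpha_W,\qquad
\nu^n:=\ell(\operatorname{coker}\gamma_W)_{\rm tors}=\ell\operatorname{coker}\pi_W .$$

**Step 2: torsion.** The determinant of $B^n\to\bar B^n$ is a unit of $A[1/p]$. It is therefore $p^t$ times a unit of $A$. Base change to $W(C^\flat)$ shows that $t=\ell H^n_{\text{ét}}(X_\eta,\mathbb Z_p)_{\rm tors}$.

Consider the chain of lattices
$$dK_W^{n-1}\subset B_W^n\subset\bar B^n_W\subset Z_W^n\cap B_W^n[1/p]\subset K_W^n\cap B_W^n[1/p].$$
Its total colength is $\ell H^n(K_W)_{\rm tors}$. The first three colengths are $\mu^{n-1}$, $t$ and $\nu^n$. Therefore
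$$\mu^{n-1}+\nu^n\le\tau^n.\tag{2}$$

**Step 3: three lattices.** In the isocrystal $H^n(K_W)[1/p]$, consider $L=H^n(K_W)/\mathrm{tors}$, the lattice $M_W^n$, and the image $L_0$ of $Z_W^n$. The colength of $L_0$ in $M_W^n$ is $\nu^n$. The cycles of $K^n_W$ are the saturation of $Z^n_W$, so $L_0$ has colength at most $\mu^n$ in $L$.

The Hodge polygon of a lattice $L'$ takes at an integer $m$ the value
$$\max\{e: F(\textstyle\bigwedge^mL')\subset p^e\bigwedge^mL'\}.$$
If $L''\subset L'$ has colength $c$, then $p^c\bigwedge^mL'\subset\bigwedge^mL''\subset\bigwedge^mL'$. So the two polygons differ by at most $c$. Hence
$$\mathrm{Hdg}^{\rm abs}_n\ge\mathrm{Hdg}(M_W^n)-\mu^n-\nu^n.\tag{3}$$

**Step 4: the free lattice.** This step is Yang's argument. Frobenius preserves $U$, so it induces a map $\varphi^*M^n\to M^n$. Its elementary divisors over $B_{\rm dR}^+$ are the $\xi^i$, with multiplicities $h^{i,n-i}(X_\eta)$ [Y, Lemma 3.12]. Its $m\times m$ minors therefore lie in $A\cap\xi^eB^+_{\rm dR}=\xi^eA$, where $e=\mathrm{Hdg}_n(m)$. Applying $\rho$ gives $\mathrm{Hdg}(M^n_W)\ge\mathrm{Hdg}_n$.

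With (3), this gives $g^n\le\mu^n+\nu^n$. Sum over $u\le n\le v$ and use (2). ∎

## 5. A gerbe attached to a supersingular elliptic curve

In both counterexamples, crystalline cohomology maps onto a lattice inside a space of Tate classes. This lattice is cut out by Leray differentials, and it is not stable under $\sigma$.

### 5.1 Conventions

In §§5–7, $H^*(-)$ and $H^*(-/k)$ denote crystalline cohomology of the special fibre, over $W$ and over $k$ respectively. For smooth stacks we use the big étale crystalline site, whose cohomology satisfies smooth descent.

We use three kinds of morphisms $f:\mathcal X\to\mathcal Y$: fibre products of Brauer–Severi schemes, gerbes banded by a split torus, and torsors under a constant elliptic curve. Each is étale locally a product, with a fibre $\Phi$ whose cohomology is free.

The transition maps act trivially on relative cohomology. In the first two cases it is generated by Chern classes of line bundles that are defined up to line bundles from the base. In the third case, translations act trivially on $H^1$. So $R^tf_{\mathrm{cris}*}\mathcal O=H^t(\Phi)\otimes\mathcal O$, and there is a multiplicative Leray spectral sequence
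$$E_2^{s,t}=H^s(\mathcal Y)\otimes H^t(\Phi)\Rightarrow H^{s+t}(\mathcal X).$$
The same holds over $k$.

### 5.2 The gerbe

Let $\mathfrak o$ be the ring of integers of an imaginary quadratic field in which $p$ is inert. For $p=2$ take $\mathfrak o=\mathbb Z[\zeta_3]$. Let $E/W$ be an elliptic curve with complex multiplication by $\mathfrak o$. Its reduction is supersingular.

Let $e_0,e_1$ be the primitive idempotents of $\mathfrak o\otimes W=W\times W$; they are interchanged by $\sigma$. Let $y_i$ generate $e_iH^1(E)$. Choose the numbering so that
$$Fy_0\in W^\times y_1,\qquad Fy_1\in pW^\times y_0 .$$

Let $\mathcal P$ be the Poincaré $\mathbb G_m$-biextension on $E\times E$. Over the second factor, it is an extension of the constant group scheme $E$ by $\mathbb G_m$. For $b\in\mathfrak o$ put
$$\mathcal P_b=(1\times b)^*\mathcal P\cong(\bar b\times1)^*\mathcal P.$$
This is additive in $b$. So the $\mathcal P_b$ form an extension $\mathcal T$, over $E$, of the constant group $E$ by the split torus $\mathbf T$ with character group $\mathfrak o$.

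For a homomorphism $G\to E$, let $\mathcal T_G$ be the pulled-back extension. Its classifying stack over $E$ is a $\mathbf T$-gerbe
$$\mathfrak G_G\longrightarrow BG\times E,$$
which is trivial over $BG\times\{0\}$. Write $\mathfrak G$ when $G=E$. The fibre has cohomology
$$H^*(B\mathbf T)=\operatorname{Sym}_W(\mathfrak o\otimes W)=W[e_0,e_1].$$
From now on, products of the $e_i$ are taken in this polynomial ring. They have degree $2$, and $Fe_i=pe_{1-i}$.

**Lemma 2.** *We have $H^*(BE)=W[x_0,x_1]$, where the $x_i$ are degree-two eigenvectors for $\mathfrak o$ with distinct characters modulo $p$. They can be chosen so that $d_3e_i=x_iy_i$ in the spectral sequence of $\mathfrak G$.*

*Proof.* Let $\mathcal H$ be a smooth group scheme over a smooth base $U$. The descent spectral sequence of $U\to B_U\mathcal H$ gives a natural suspension map
$$s:\ker\bigl(H^n(B_U\mathcal H)\to H^n(U)\bigr)\to H^{n-1}(\mathcal H).$$
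For $\mathbb G_m$ it sends $c_1$ to $\pm\,d\log$. For $E$ it is an isomorphism $H^2(BE)\cong H^1(E)$, and $H^*(BE)=\operatorname{Sym}H^2(BE)$; see [Mo]. Thus $s$ identifies $H^3(BE\times E)$ with $H^1(E)\otimes H^1(E)\subset H^2(E\times E)$.

The class $c=c_1(\mathcal P)$ is a perfect tensor in this subgroup. The de Rham complex of $\mathcal P$ is graded by $\mathbb G_m$-weights, and its weight-zero summand gives the Gysin sequence. This has two consequences.

* The kernel of $H^2(E\times E)\to H^2(\mathcal P)$ is $Wc$.
* Since $c\not\equiv0\pmod p$, no class in $H^1(\mathcal P/k)$ restricts to $d\log$ on a fibre.

Let $\theta\in H^3(BE\times E)$ be the transgression of $c_1$ for the $\mathbb G_m$-gerbe $B_E\mathcal P$. It vanishes on that gerbe, so $s(\theta)=\lambda c$ for some $\lambda\in W$.

Suppose $p\mid\lambda$. Then $c_1$ lifts to $H^2(B_E\mathcal P/k)$, and we may normalize the lift to vanish on the section $E$. Its suspension restricts to $\pm\,d\log$ on a fibre, a contradiction. So $\lambda$ is a unit.

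Write $\theta=x_0y_0+x_1y_1$. Since $c$ is perfect, $x_0,x_1$ is a basis of $H^2(BE)$. By naturality, for $b\in\mathfrak o\subset H^2(B\mathbf T)$,
$$d_3b=(1\times b)^*\theta=(\bar b\times1)^*\theta.$$
Extending $W$-linearly gives $d_3e_i=x_iy_i$. The second equality gives the eigenvector assertion. ∎

**Lemma 3.**

1. *We have $H^1(B\alpha_p)=H^3(B\alpha_p)=0$ and $H^2(B\alpha_p)\cong k$. Exactly one of $x_0,x_1$ restricts to zero along $\alpha_p\subset E_k$.*
2. *For $G=E[p]$, we have $H^1(BG)=0$ and $H^{\rm even}(BG)=W[x_0,x_1]/(px_0,px_1)$. The map $H^*(\mathfrak G/k)\to H^*(\mathfrak G_G/k)$ is injective, and the two rings have the same image in $H^*(B\mathbf T/k)$.*

*Proof.* For a finite subgroup $G\subset E_k$, the map $BG\to BE$ is an $E/G$-torsor. Comparison with $G=0$ identifies $d_2:H^1(E/G)\to H^2(BE)\cong H^1(E)$ with pullback by the isogeny. The $E_2$-page is the Koszul complex of this map, and $E_3=E_\infty$.

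For $\alpha_p$ it is, in a suitable basis $x,x'$, the Koszul complex of the regular sequence $(x,px')$. This gives the cohomology groups and shows that $H^2(BE)\to H^2(B\alpha_p)$ is surjective. The kernel is $\mathfrak o$-stable, because $\alpha_p\subset E_k$ is. So it contains exactly one $x_i$.

For $E[p]$ we get the Koszul complex of $(px_0,px_1)$. Its second homology vanishes, and its first homology lies in odd total degrees at least $3$. This gives the integral assertions.

Modulo $p$ the differential vanishes, so a basis of $H^1$ of the fibre lifts to classes $u_0,u_1\in H^1(BG/k)$. By Leray–Hirsch for the torsor $\mathfrak G_G\to\mathfrak G$, the ring $H^*(\mathfrak G_G/k)$ is free over $H^*(\mathfrak G/k)$ on $1,u_0,u_1,u_0u_1$. The $u_i$ restrict to zero on $B\mathbf T$. ∎

### 5.3 Projective models

Let $R$ be the ring of integers of a finite extension of $W[1/p]$. We use two standard tools.

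**Godeaux–Serre approximation** ([BMS, §2.2], [Ko, §3]). Let $H/R$ be a finite flat group scheme. For every $m\ge1$ there are a linear action of $H$ on a projective space and an invariant flat complete intersection $Z$ of relative dimension $m$, such that $H$ acts freely on $Z$ and $Z/H$ is smooth. To construct it, choose an action whose non-free locus has large codimension, and pull back a general complete intersection from the quotient.

If $G\subset H$ is normal with étale quotient, then $Z/G$ is smooth. The map $Z/G\to BG\times B\mathbb G_m$ induces isomorphisms in degrees below $m$ on crystalline cohomology [ABM, Propositions 5.3, 5.10, 5.11]. By weak Lefschetz, it does so on geometric generic étale cohomology too.

**Weak Lefschetz.** Cut a smooth projective $R$-scheme down to relative dimension $m$ by general hypersurfaces of sufficiently large degrees. This preserves $H^n$ for $n<m$ and the torsion subgroup of $H^m$, in both theories. Indeed, modulo $p$ the cone of restriction lies in degrees at least $m$; for crystalline cohomology this follows from Serre vanishing and duality. So the integral cone lies in degrees at least $m$ and has torsion-free $H^m$.

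Now let $G\to E_R$ be a homomorphism, with $G$ finite flat and commutative of order $p^2$. Choose a $\mathbb Z$-basis $b_1,b_2$ of $\mathfrak o$. Let $\mathcal V_j$ be the weight-one summand of the regular representation of $\mathcal P_{b_j}|_{G\times E}$. It is a vector bundle of rank $p^2$ on $E$. The group $G$ acts over $E$ on
$$V=\mathbb P(\mathcal V_1)\times_E\mathbb P(\mathcal V_2).$$
With $Z$ as above, put
$$\widetilde X=(Z\times V)/G\longrightarrow Y=(Z/G)\times E.\tag{4}$$
This is a fibre product of two Brauer–Severi schemes. So $\widetilde X$ is smooth and projective over $R$, with geometrically connected fibres.

The stack $[V/G]$ is the quotient of $(\mathcal V_1\smallsetminus0)\times_E(\mathcal V_2\smallsetminus0)$ by $\mathcal T_G$. Hence (4) maps to $\mathfrak G_G\to BG\times E$. On fibres this is the standard map $(\mathbb P^{p^2-1})^2\to B\mathbf T$.

## 6. Proof of Theorem C(a)

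Choose $R$ so that $E_R$ has a finite flat subgroup $G_0$ of order $p$. Its special fibre is $\alpha_p$. Put $G=G_0\otimes_{\mathbb Z}\mathfrak o$, with its natural $\mathfrak o$-linear map to $E_R$. Let $\Gamma\subset\mathfrak o^\times$ be $\{\pm1\}$ if $p$ is odd, and the cube roots of unity if $p=2$.

For $\gamma\in\Gamma$ we have $\gamma\bar\gamma=1$, so $\gamma\times\gamma$ canonically preserves each biextension $\mathcal P_b$. Thus $\Gamma$ acts on $\mathcal T_G$, trivially on $\mathbf T$, and $H=G\rtimes\Gamma$ acts on $V$. Choose $Z$ for $H$ with $m\ge5$, form (4), and put
$$X_1=\widetilde X/\Gamma .$$
The group $\Gamma$ acts freely and has order prime to $p$. So the cohomology of $X_1$ is computed by the $\Gamma$-invariant part of the Leray spectral sequence of (4).

**Step 1: the base.** By Lemma 3(1) and the Künneth formula,
$$H^1(BG)=0,\qquad H^2(BG)\cong\operatorname{Hom}(\mathfrak o,k),\qquad H^3(BG)\cong k.$$
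The corresponding étale groups of the geometric generic fibre are $0$, $\operatorname{Hom}(\mathfrak o,\mathbb F_p)$ and $\operatorname{Hom}(\bigwedge^2\mathfrak o,\mathbb F_p)$. The last has trivial $\Gamma$-action.

In both theories, a generator $\gamma$ of $\Gamma$ has eigenvalues $\gamma,\gamma^{-1}\ne1$ on $H^2(BG)$ and on $H^1(E)/p$. So in both theories $H^1(Y)^\Gamma=0$, the group $H^2(Y)^\Gamma$ is free of rank two, and
$$H^3(Y)^\Gamma=H^3(BG)^\Gamma\oplus\bigl(H^2(BG)\otimes H^1(E)\bigr)^\Gamma .$$
The last group is killed by $p$, and its crystalline length is at most its étale length.

**Step 2: the Leray sequence.** It gives an exact sequence
$$0\to H^2(Y)^\Gamma\to H^2(X_1)\to We_0\oplus We_1\xrightarrow{d_3}H^3(Y)^\Gamma\to H^3(X_1)\to0,\tag{5}$$
and an étale analogue with $\mathbb Z_p^2$ in the middle. In both theories, $H^1(X_1)=0$ and $H^2(X_1)$ is free of rank four.

On the generic fibre, $H^2$ is rationally spanned by divisor classes: the hyperplane class of $Z$, the origin of $E$, and the two relative canonical classes. So its Hodge numbers are $(0,4,0)$.

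**Step 3: the lattice.** The map $G_k\to E_k$ factors through a split surjection onto $\alpha_p$. By Lemma 3(1), exactly one $x_i$ vanishes in $H^2(BG)$. For this $i$, Lemma 2 gives
$$L:=\ker d_3=We_i\oplus pWe_{1-i}.$$
This is the lattice of [Y, Remark 3.13]. We have $Fe_i=pe_{1-i}\notin pL$. Since $L$ is a Frobenius-equivariant quotient of $H^2(X_1)$, Frobenius is not divisible by $p$ on $H^2(X_1)$. The smallest abstract Hodge slope is therefore $0$, and $g^2\ge1$. This already disproves the conjecture.

**Step 4: exact values.** The image of $d_3$ in (5) has length one. Its étale analogue has length at most two. By Step 1, $\tau^3(X_1)\le1$. Since $\tau^2=0$, Theorem B forces $g^2=\tau^3=1$.

The four abstract Hodge slopes sum to $4$, and only one can vanish because $g^2=1$. So they are $0,1,1,2$.

Since $H^1(X_1)=0$ and $H^2(X_1)$ is torsion-free, the Künneth formula gives $H^n(X_1^r)=H^n(X_1)^{\oplus r}$ for $n=2,3$, in both theories. Cut $X_1^r$ down to a threefold $X$. By weak Lefschetz, $X$ has the asserted invariants in degree two, and $\tau^3=r$.

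Poincaré duality gives $g^4=g^2=r$. It also pairs $H^n_{\rm tors}$ perfectly with $H^{7-n}_{\rm tors}$. So $\tau^4=r$ and $H^5_{\rm cris}$ is torsion-free. ∎

## 7. Proof of Theorem C(b)

Now take $R=W$ and $G=E[p]$.

**Proposition 4.** *The image of $H^{2p}(\mathfrak G_G)\to H^{2p}(B\mathbf T)$ contains $e_1^p$ but not $e_0^p$.*

*Proof.* **Step 1: weights.** Choose $a\in\mathfrak o$ generating $(\mathfrak o/p)^\times$. The pullback of $\mathcal T_G$ along $a:E\to E$ is its pushout along $a:\mathbf T\to\mathbf T$. So $\mathfrak G_G$ has an endomorphism covering $1\times a$ and acting by $a$ on $H^2(B\mathbf T)$. The same holds for $\mathfrak G$.

The eigenvalues modulo $p$ grade the spectral sequences by weights in $\mathbb Z/(p^2-1)$. The classes $e_i$ and $y_i$ have weight $p^i$. Classes from $BG$ or $BE$ have weight $0$.

Write $i'=1-i$. The monomials in $e_0,e_1,y_0,y_1$ of weight $p^i$ and of degree less than $p$ in the $e$'s are
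$$y_i,\qquad e_i,\qquad e_{i'}^{p-1}y_{i'},\qquad\text{and, if }p=2,\quad e_iy_0y_1.\tag{6}$$
To see this for $i=0$, note that $e_0^{a_0}e_1^{a_1}y_0^{c_0}y_1^{c_1}$ has weight $(a_0+c_0)+p(a_1+c_1)\le p^2+1$. This integer must be $1$ or $p^2$, which gives the list. The case $i=1$ is symmetric. Likewise, $e_{i'}^p$ is the only degree-$p$ monomial in the $e$'s of weight $p^i$.

**Step 2: the spectral sequence of $\mathfrak G$ over $k$.** The cohomology of a sheaf of commutative $\mathbb F_p$-algebras carries Steenrod operations ([Ep], [Ma]; see [Sc] for the crystalline site). They satisfy instability and the Cartan formula, and commute up to sign with connecting maps. The operation $P^0$ is induced by the $p$-th power map, which here is crystalline Frobenius.

Transgression is the relation
$$H^t(\text{fibre})\to H^{t+1}(\text{total space},\text{fibre})\leftarrow H^{t+1}(\text{base},\text{point}),$$
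so the operations commute with it up to sign. This is Kudo's transgression theorem.

Hence $e_i^p=P^1e_i$ is transgressive. Up to a unit, its transgression is $P^1(x_iy_i)=x_i^pF(y_i)$. For $p=2$ use $Sq^2$; the extra Cartan term vanishes because $Sq^1y_i=y_i^2=0$. Thus
$$d_{2p+1}(e_0^p)=\text{unit}\cdot x_0^py_1,\qquad d_{2p+1}(e_1^p)=0.\tag{7}$$

Which earlier differentials can hit the weight-$p^i$ part of $E^{2p+1,0}$? Their sources have even total degree, and $H^*(BE/k)$ is even. By (6), the sources are multiples of $e_i$ or, for $p=2$, of $e_iy_0y_1$. So only $d_3$ contributes, and its image in this weight is divisible by $x_i$. Hence $x_{i'}^py_i\ne0$ on the page $E_{2p+1}$.

For $i=1$, equation (7) now shows that $e_0^p$ does not lift to $H^{2p}(\mathfrak G/k)$. By Lemma 3(2), it does not lift to $H^{2p}(\mathfrak G_G/k)$. So it does not lift integrally either.

For $i=0$, the only remaining source of weight $1$ is $e_1^p$, whose differential is zero. So $x_1^py_0$ is nonzero in $H^{2p+1}(\mathfrak G/k)$. By Lemma 3(2),
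$$x_1^py_0\ne0\quad\text{in }H^{2p+1}(\mathfrak G_G/k).\tag{8}$$

**Step 3: the integral spectral sequence of $\mathfrak G_G$.** The class $e_1^p$ has weight $1$. Since $px_1=0$,
$$d_3(e_1^p)=p\,e_1^{p-1}x_1y_1=0.$$
By (6), at most two further differentials can be nonzero on it.

For odd $p$, the first is $d_{2p-1}(e_1^p)$. It is represented by $\beta e_0$ with $\beta\in H^{2p-1}(BG)$. Restrict to $BG\times\{0\}$. There the gerbe is trivial and the spectral sequence degenerates, so $\beta=0$.

The last is $d_{2p+1}(e_1^p)$, represented by $\beta y_0$ with $\beta\in H^{2p}(BG)$. By Lemma 3(2), $\beta$ is a form of degree $p$ in $x_0,x_1$ over $k$. Multiples of $x_0y_0=d_3e_0$ are already boundaries, so we may take $\beta=\lambda x_1^p$ with $\lambda\in k$.

Being a boundary, $\lambda x_1^py_0$ vanishes in $H^{2p+1}(\mathfrak G_G)$, and hence in $H^{2p+1}(\mathfrak G_G/k)$. By (8), $\lambda=0$. So $e_1^p$ survives. ∎

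Form $\widetilde X/W$ as in (4), with $H=G$ and $m\ge2p+3$. Its spectral sequence agrees on $E_2$ with that of $\mathfrak G_G\times B\mathbb G_m$ in total degrees at most $2p+2$. So the image $L$ of $H^{2p}(\widetilde X)$ in the cohomology of a fibre contains $e_1^p$ but not $e_0^p$.

Since $F(e_1^p)=p^pe_0^p$, Frobenius is not divisible by $p^p$ on $L$. As $L$ is a torsion-free quotient, Frobenius is not divisible by $p^p$ on $H^{2p}(\widetilde X)/\mathrm{tors}$ either. Thus some abstract Hodge slope is less than $p$.

On the generic fibre, rational cohomology in degree $2p$ is spanned by products of the four divisor classes listed in §6. So all generic Hodge slopes equal $p$, and $g^{2p}>0$. Cutting down to relative dimension $2p+1$ completes the proof. ∎

## 8. Optimality of Theorem A for fixed $i$

**Proposition 5.** *Let $p$ be odd, and let $i\ge0$ and $0\le j\le N$. There is a smooth projective $\mathcal O_C$-scheme with $q^{i,j}=1$ and $q^{i,j'}=0$ for all other $j'\le N$.*

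Consequently, if a finite inequality $\sum_jc_j\delta^{i,j}\ge0$ holds for all $\mathfrak X$, its left side is a nonnegative combination of the $q^{i,j}$.

*Proof.* In [Y, §3.3.2], Yang gives a surface $\mathcal S$ and an elliptic curve $\mathcal E$ with the following invariants for $\mathcal S\times\mathcal E$ in degrees $2$ and $3$. The generic Hodge numbers are $(1,5,1)$ and $(0,4,4,0)$. The special Hodge–Witt numbers are $(2,3,2)$ and $(1,3,3,1)$. Thus $Q(\mathcal S\times\mathcal E)=1+x$, while $\Delta(\mathcal S)=0$.

Let $E'$ be an elliptic curve with ordinary reduction. Let $D$ be a smooth quadric of dimension $2i$, omitted if $i=0$. Put
$$Y=\mathcal S\times\mathcal E\times(E')^j\times D .$$
Each factor after $\mathcal S$ has an involution: $-1$ on the curves, and a reflection on $D$. Let $\Gamma$ be the group of products of an even number of these involutions.

The $\Gamma$-invariant cohomology of $Y$ has two summands. On the first, all the involutions act by $+1$. On the second, all act by $-1$.

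Each eigensummand of the de Rham–Witt cohomology of $E'$ or $D$ is a sum of shifts of the unit object, in the bidegrees given by generic Hodge cohomology. The same holds for the invariant summand of $\mathcal E$. By Ekedahl's Künneth formula [E1], such a factor multiplies $\Delta$ by its Hodge polynomial. So the first summand contributes zero to $\Delta$, and the second contributes
$$\Delta(\mathcal S\times\mathcal E)\,(x+y)^j(xy)^i.$$

Choose a complete intersection $Z\subset\mathbb P^M$ of very large dimension with a free linear $\Gamma$-action. Put $X=(Y\times Z)/\Gamma$.

The complexes $P^a_r$ have finite natural filtrations by Frobenius twists of the $R\Gamma(\Omega^b)[-b]$ [Y, Lemma 2.3 and the proof of Lemma 2.4]. So weak Lefschetz and étale descent identify $H^n(P^a_r(X_s))$ with $H^n(P_r^a(Y_s\times\mathbb P^M))^\Gamma$ in any prescribed range of degrees. By (Y1), up to terms of arbitrarily high degree,
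$$Q(X)=\frac{(1+x)(x+y)^j(xy)^i}{1-xy}.$$
The coefficient of $x^i$ on the right is $y^j$. ∎
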